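\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathbb U_d}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Om}{\mathbf\Omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Ci}{\mathcal C_\infty}
\newcommand{\fH}{\mathfrak H}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\Pw}{P^{\pi,\omega}_0}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Explicit quenched rate functions on percolation clusters]{Explicit quenched rate functions for simple random walk on percolation clusters}
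\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small {\bf Abstract:}
The quenched large deviation rate function for the environment seen from a simple random walk on a percolation cluster is known as a double Fenchel--Legendre transform. We compute it. For \emph{every} configuration, we show that the process-level large deviation principle holds if and only if the sets of empirical processes of open paths converge. The rate function is then the specific relative entropy on the limit set and infinite elsewhere. We determine this set for a class of correlated models that contains supercritical Bernoulli percolation ($d\ge2$) and all supercritical level sets of the Gaussian free field ($d\ge3$). It consists of the mixtures of an arbitrary stationary measure of zero mean velocity with a \emph{tame} one. Tameness is a form of absolute continuity up to translations. The density of a tame ballistic measure in a box of size $n$ is of order at most $n^{d-1}$, and this exponent is optimal.}
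\end{quote}

\section{Introduction and main results}

\subsection{The model.}
Berger and Mukherjee \cite{BM15} proved a quenched large deviation principle (LDP) for the pair empirical measures of simple random walk on a supercritical Bernoulli cluster. With Okamura \cite{BMO18} they extended it to correlated percolation. Their rate function $\mathfrak I^{\star\star}$ starts from a relative entropy, which is set to $+\infty$ at all measures that are not absolutely continuous with respect to the law of the environment. It is then transformed twice. This description does not say which singular measures have finite rate, or what that rate is. We answer both questions, at the level of the empirical process.

Fix $d\ge2$. Let $\U$ be the set of the $2d$ unit vectors of $\Z^d$, write $|\cdot|$ for the supremum norm, and put $B_n=\{x\in\Z^d:|x|\le n\}$. A configuration $\omega\in\Omega$ declares each bond of $\Z^d$ open or closed. We also allow site percolation, where $\omega$ declares each site open or closed and a bond is open if both its ends are. The bonds, respectively sites, are called \emph{coordinates}, and $\cF_n$ is the algebra generated by the coordinates inside $B_n$. Translations are denoted by $\tau_x$, the union of the infinite clusters by $\Ci$, and the graph distance in the open subgraph by $\d_{\rm ch}$. The set $\Omega_0=\{0\in\Ci\}$ is compact.

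For $\omega\in\Omega_0$ let $\deg(\omega)$ be the number of open bonds at $0$. Under $\Pw$, the walk $(X_n)$ starts at $0$ and crosses a uniformly chosen adjacent open bond at each step. Its transition probabilities are denoted by $\pi_\omega(x,e)$.

A sequence $z\in\U^\N$ is identified with the path $x_k=z_1+\dots+z_k$. Let $\Om$ be the compact space of pairs $(\omega,z)\in\Omega_0\times\U^\N$ such that this path is open in $\omega$. It carries the shift $S(\omega,z)=(\tau_{z_1}\omega,(z_2,z_3,\dots))$. We write $\cS$ for the set of $S$-invariant probability measures on $\Om$, and $\nu_\Omega$ for the $\Omega$-marginal of $\nu$. The \emph{empirical process} and the set of its possible values are
$$
R_n(\omega,z)=\frac1n\sum_{k=0}^{n-1}\delta_{S^k(\omega,z)},\qquad K_n(\omega)=\{R_n(\omega,z):(\omega,z)\in\Om\}.
$$
Spaces of measures carry the weak topology. All LDPs have speed $n$ and lower semicontinuous rate functions.

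\subsection{Main results: The quenched rate function.}
For $\nu\in\cS$, let $a_m(\nu)$ be the conditional Shannon entropy of $(z_1,\dots,z_m)$ given $\omega$. This sequence is subadditive. The \emph{specific relative entropy} of $\nu$ with respect to the walk is
$$
H(\nu)=\int\log\deg\,\d\nu-\ent(\nu),\qquad \ent(\nu)=\lim_{m}\frac{a_m(\nu)}m=\inf_m\frac{a_m(\nu)}m .
$$
Our first result makes no assumption on the configuration.

\begin{theorem}[Quenched LDP in an arbitrary configuration]\label{thmA}
Let $\omega\in\Omega_0$. The distributions of $R_n$ under $\Pw$ satisfy an LDP if and only if the sets $K_n(\omega)$ converge in the Hausdorff metric. In that case their limit $K$ lies in $\cS$, and the rate function equals $H$ on $K$ and $+\infty$ outside $K$.
\end{theorem}

Thus the law of a random environment can influence the rate function only through the set $K$. To determine this set, let $\P$ be a translation invariant ergodic probability measure on $\Omega$ with the following properties, and put $\P_0=\P(\cdot\,|\,\Omega_0)$.
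\begin{itemize}
\item[(A1)] {\bf Connectivity.} For some $\rho<\infty$ we have $\sum_n n\,\P(E_n^c)<\infty$. Here $E_n$ is the event that $B_n$ meets $\Ci$ and that $\d_{\rm ch}(x,y)\le\rho n$ for all $x,y\in B_n$ whose clusters have diameter at least $n$.
\item[(A2)] {\bf Decoupling.} There are $\alpha>1$, $C_0\ge1$ and $b\in\N$ such that $\P(A\cap\tau_x^{-1}A)\le C_0\,\P(A)^\alpha$ for all $n\ge1$, $A\in\cF_n$ and $|x|\ge bn$.
\item[(A3)] {\bf Finite energy.} Given the coordinates outside a finite set, every configuration on that set has positive probability, almost surely.
\end{itemize}
Lemma \ref{examples} verifies these for Bernoulli bond percolation with $p_c(d)<p<1$. It also verifies them for the level sets of the Gaussian free field in $d\ge3$, in the whole supercritical phase.

For $A\in\cF_n$ put $A^{[n]}=\{\omega:\tau_x\omega\in A\text{ for some }x\in B_n\}$. We call a finite measure $\lambda$ on $\Omega$ \emph{tame} if for every $\eps>0$ there is $\delta>0$ such that
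\begin{equation}\label{tame}
\P\big(A^{[n]}\big)\le\delta\ \Longrightarrow\ \lambda(A)\le\eps\qquad\text{for all }n\ge1,\ A\in\cF_n .
\end{equation}
With $A$ in place of $A^{[n]}$, this would say $\lambda\ll\P$. Tameness only asks that the patterns typical for $\lambda$ in $B_n$ can be found under $\P$ within distance $n$ of the origin. A measure on $\Om$ or $\Omega_0\times\U$ is called tame if its $\Omega$-marginal is. The \emph{mean velocity} of $\nu\in\cS$ is $v(\nu)=\int z_1\,\d\nu$.

\begin{theorem}[The rate function of the empirical process]\label{thmB}
Assume {\rm(A1)--(A3)}. For $\P_0$-almost every $\omega$, the distributions of $R_n$ under $\Pw$ satisfy an LDP. The rate function equals $H$ on
\begin{equation}\label{Kformula}
K=\big\{t\nu'+(1-t)\nu'':\ 0\le t\le1,\ \ \nu',\nu''\in\cS,\ \ v(\nu')=0,\ \ \nu''\text{ tame}\big\}
\end{equation}
and $+\infty$ outside $K$.
\end{theorem}

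\begin{remark}
The measure $\nu'$ is not related to $\P$ in any way, and only its \emph{mean} velocity has to vanish. For example, in Bernoulli percolation let $\nu_\pm$ be the point mass at the fully open configuration with all steps equal to $\pm e_1$. Both measures have infinite rate, while $\frac12(\nu_++\nu_-)$ has rate $\log(2d)$.
\end{remark}

We now turn to the pair empirical measure $\mathcal L_n=\frac1n\sum_{k<n}\delta_{(\tau_{X_k}\omega,\,X_{k+1}-X_k)}$. Let $\mu$ be a probability measure on $\Omega_0\times\U$. Write $(\mu)_1$ and $(\mu)_2$ for the laws of $\omega$ and $\tau_e\omega$ under $\mu$, and put $\xi(\mu)=\int e\,\d\mu$. We call $\mu$ \emph{stationary} if it charges only open steps and $(\mu)_1=(\mu)_2$. For stationary $\mu$ let
$$
\fH(\mu)=\int\log\frac{\tilde\pi(\omega,e)}{\pi_\omega(0,e)}\,\d\mu(\omega,e),\qquad \tilde\pi(\omega,e)=\frac{\d\mu(\cdot,e)}{\d(\mu)_1}(\omega).
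$$
The functional $\mathfrak I$ of \cite{BM15,BMO18} equals $\fH(\mu)$ if $\mu$ is stationary, $(\mu)_1\ll\P_0$ and $\tilde\pi$ is positive on all open steps. It is $+\infty$ otherwise.

\begin{theorem}[The rate function of the pair empirical measures]\label{thmC}
Assume {\rm(A1)--(A3)}. For $\P_0$-almost every $\omega$, the distributions of $\mathcal L_n$ under $\Pw$ satisfy an LDP with rate function
\begin{equation}\label{Iformula}
I(\mu)=\min\big\{t\,\fH(\mu')+(1-t)\,\fH(\mu'')\big\}.
\end{equation}
The minimum is over all representations $\mu=t\mu'+(1-t)\mu''$ with $0\le t\le1$, $\mu'$ and $\mu''$ stationary, $\xi(\mu')=0$ and $\mu''$ tame. It is $+\infty$ if there is none.
\end{theorem}

Rate functions are unique. Hence \eqref{Iformula} is a formula for $\mathfrak I^{\star\star}$ in \cite[Theorem 1.1]{BM15}, and in \cite[Theorem 2.1]{BMO18} for the models there that satisfy (A1)--(A3).

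\begin{cor}[Values, zeros and the mean velocity]\label{corD}
Assume {\rm(A1)--(A3)}.
\begin{itemize}
\item[(a)] If $\mu$ is stationary, and is tame or has $\xi(\mu)=0$, then $I(\mu)=\fH(\mu)$. At all other extreme points of the set of stationary measures, $I=\infty$.
\item[(b)] $I(\mu)=0$ if and only if $\mu$ is stationary and $\tilde\pi(\omega,\cdot)=\pi_\omega(0,\cdot)$ almost surely. In particular, the zero set does not depend on $\P$.
\item[(c)] The quenched rate function of $X_n/n$ is
$$J(x)=\min\{\fH(\mu):\mu\text{ stationary and tame},\ \xi(\mu)=x\}.$$
\end{itemize}
\end{cor}

The last result measures how singular a tame measure can be. For $\nu\in\cS$ the limit $V=\lim_n x_n/n$ exists $\nu$-almost surely. We call $\nu$ \emph{ballistic} if $\nu(V\ne0)=1$. Let $\phi_n$ be the density of $\nu_\Omega$ with respect to $\P$ on $\cF_n$, which exists by (A3).

\begin{theorem}[Optimal growth of densities]\label{thmE}
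Assume {\rm(A3)}.
\begin{itemize}
\item[(a)] If $\nu\in\cS$ is tame and ballistic, then the sequence $\phi_n/n^{d-1}$ is tight under $\nu$.
\item[(b)] For Bernoulli bond percolation with $p_c(d)<p<1$, there is a tame ballistic $\nu\in\cS$ such that $\phi_n/n^a$ is not tight for any $a<d-1$.
\end{itemize}
\end{theorem}

The measure in (b) is not absolutely continuous, so tameness is strictly weaker than absolute continuity even among ballistic measures.

\begin{remark}
Theorem \ref{thmA} applies to all the models of \cite{BMO18}, but the description \eqref{Kformula} is proved only under (A1)--(A3). We make no claim about \eqref{Kformula} for random interlacements or their vacant set, and we have not checked (A2) for the random cluster model.
\end{remark}

\subsection{Literature review.}
Quenched LDPs for the velocity of a multidimensional walk in an elliptic environment were obtained by subadditivity by Zerner \cite{Z98} and Varadhan \cite{V03}. Kubota \cite{K12} and Mourrat \cite{M12} treated percolation clusters in this way. The variational approach begins with Kosygina, Rezakhanlou and Varadhan \cite{KRV06}. It was carried to the lattice by Rosenbluth \cite{R06}, to pair empirical measures by Yilmaz \cite{Y09}, and to the empirical process by Rassoul-Agha and Sepp\"al\"ainen \cite{RS11}. The papers \cite{BM15,BMO18}, which are closest to ours, adapt it to percolation.

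In \cite{Y09,RS11,BM15,BMO18} the rate function is the lower semicontinuous regularization of an entropy restricted to absolutely continuous measures. The entropy $H$ is that of \cite{RS11}. That paper gives examples of singular measures at which the regularization equals the entropy, and of others at which it is larger. Rassoul-Agha, Sepp\"al\"ainen and Yilmaz \cite{RSY17} stress the difficulty of analyzing the regularization, and resolve it for environments that vary only in time. Quenched rate functions that equal an entropy on a set of admissible measures and are infinite elsewhere appear in one-dimensional problems, see Comets \cite{C89} and Birkner \cite{B08}. Limits of empirical measures of edge weights along paths were studied by Bates \cite{Ba24}.

Several of our tools are classical. Section 2 uses the method of types. Section 3.1 is a shape theorem argument of the kind used in \cite{V03,GM04}. Spending time in a rare finite pattern is the mechanism behind the nestling case of \cite{Z98}. The renormalization in Lemma \ref{renorm} follows the scheme of \cite{Sz10,DRS14}. Condition (A2) is a weak spatial version of hypermixing \cite{CK88}, and maximal correlations were used in Gaussian percolation by Muirhead \cite{Mu23}.

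\subsection{Outline.}
Theorem \ref{thmA} rests on an exchange argument. Given one path with empirical process near $\nu$, we replace each of its blocks by another with the same endpoints and the same statistics. This produces about $\e^{n\ent(\nu)}$ such paths.

Behind \eqref{Kformula} are two ways of moving. The walk can circle inside a rare finite pattern, where it sees any environment we like but makes no net progress. Or it can travel, and then it cannot gain a positive fraction of its progress at places that are rare on their own scale.

Section 2 proves Theorem \ref{thmA}. Section 3 shows that the sets $K_n$ converge and that the limit contains both classes of measures. Section 4 shows that it contains nothing but their mixtures. Section 5 deduces the LDPs and checks the examples, and Section 6 proves Theorem \ref{thmE}.

\section{Input from the method of types: proof of Theorem \ref{thmA}}

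For $\ell\ge1$ let $\cG_\ell$ be the finite algebra generated by $\cF_\ell$ and $z_1,\dots,z_\ell$. The \emph{$\ell$-view} of a path at time $k$ consists of the configuration in the \emph{window} $x_k+B_\ell$, translated to the origin, and the next $\ell$ steps. A function is \emph{local} if it is $\cG_\ell$-measurable for some $\ell$. We write $\|\lambda\|_\ell$ for the supremum of $\int f\,\d\lambda$ over $\cG_\ell$-measurable $f$ with $|f|\le1$. These seminorms generate the weak topology. Note that the first $n$ steps of $z$ have $\Pw$-probability
\begin{equation}\label{pathprob}
\exp\Big(-n\int\log\deg\,\d R_n(\omega,z)\Big)\ge(2d)^{-n}.
\end{equation}

\begin{lemma}\label{upper}
Let $\nu\in\cS$ and $\eps>0$. There is a neighborhood $U$ of $\nu$ such that $\Pw(R_n\in U)\le\e^{-n(H(\nu)-\eps)}$ for all large $n$ and all $\omega\in\Omega_0$.
\end{lemma}

\begin{proof}
Put $c=\ent(\nu)+\eps/4$ and choose $m$ with $a_m(\nu)<mc$. By martingale convergence there is a strictly positive probability kernel $q(z_1,\dots,z_m\,|\,\omega)$ on $\U^m$, depending on finitely many coordinates, such that $F=-\log q$ satisfies $\int F\,\d\nu<mc$. Let $U$ consist of the $\lambda$ with $\int F\,\d\lambda<mc$ and $\int\log\deg\,\d(\lambda-\nu)>-\eps/4$.

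Suppose that $R_n(\omega,z)\in U$. Since $F\ge0$, there is $i\in\{0,\dots,m-1\}$ such that the sum of $F\circ S^k$ over $0\le k\le n-m$, $k\equiv i\bmod m$, is at most $nc$. For fixed $i$, the exponential of minus this sum is a product of kernels over disjoint blocks. Its sum over all words of length $n$ is at most $(2d)^{2m}$. So at most $m(2d)^{2m}\e^{nc}$ words are compatible with $R_n\in U$. Now use \eqref{pathprob}.
\end{proof}

\begin{lemma}\label{lower}
Let $\nu\in\cS$, $\eps>0$, and let $U$ be a neighborhood of $\nu$. There is a neighborhood $U'$ of $\nu$ such that for all large $n$ and all $\omega\in\Omega_0$,
$$
K_n(\omega)\cap U'\ne\emptyset\quad\Longrightarrow\quad\Pw(R_n\in U)\ge\e^{-n(H(\nu)+\eps)} .
$$
\end{lemma}

\begin{proof}
We may take $U=\{\lambda:\|\lambda-\nu\|_\ell<\delta\}$ with $\delta\log(2d)\le\eps/4$. The \emph{type} of an open path of length $m$ from $0$ records its endpoint and the number of times $k\le m-\ell$ at which each $\ell$-view occurs. There are at most $(2m+1)^{C}$ types, where $C=C(d,\ell)$. Let $\mathcal N(\omega,z)$ be the number of $\omega$-open paths of length $m$ from $0$ that have the same type as $(z_1,\dots,z_m)$. This is a local function with $1\le\mathcal N\le(2d)^m$. Conditioning on the type gives
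$$
a_m(\nu)\le C\log(2m+1)+\int\log\mathcal N\,\d\nu .
$$
Put $c=\ent(\nu)-\eps/4$, and fix $m>8\ell/\delta$ so large that $\int\log\mathcal N\,\d\nu>mc$. Let $U'$ consist of the $\lambda$ with $\|\lambda-\nu\|_\ell<\delta/2$ and $\int\log\mathcal N\,\d\lambda>mc$.

Suppose that $R_n(\omega,z)\in U'$. Then there is $i$ such that
$$
\sum_{0\le k\le n-m,\ k\equiv i\bmod m}\log\mathcal N\big(S^k(\omega,z)\big)\ge nc-m\log(2d).
$$
Replace each of the blocks $[k,k+m]$ in this sum by any open path with the same starting point and the same type. The endpoints are unchanged, so we obtain at least $(2d)^{-m}\e^{nc}$ distinct open paths of length $n$. However such a path is continued, its empirical process differs from $R_n(\omega,z)$ in $\|\cdot\|_\ell$ by at most $2(\ell/m+2m/n)$. For large $n$ it therefore lies in $U$. By \eqref{pathprob}, each of these paths has probability at least $\exp\{-n(\int\log\deg\,\d\nu+\eps/4)\}$.
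\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose that $K_n(\omega)\to K$. Since $R_n$ and its image under $S$ differ by at most $2/n$ in total variation, $K\subset\cS$. A point outside $K$ has a neighborhood of probability zero for all large $n$. At a point $\nu\in K$, Lemmas \ref{upper} and \ref{lower} show that the upper and lower exponential decay rates of small neighborhoods both tend to $H(\nu)$. The space is compact, so the LDP follows from \cite[Theorem 4.1.11]{DZ98}.

Conversely, suppose that the LDP holds with some rate function $I'$. Let $K'$ be the Hausdorff limit of a subsequence of $(K_n(\omega))$. If $\nu\in K'$, then along the subsequence every neighborhood of $\nu$ eventually has probability at least $(2d)^{-n}$, and so $I'(\nu)\le\log(2d)$. If $\nu\notin K'$, then some neighborhood eventually has probability zero along the subsequence, and so $I'(\nu)=\infty$. Thus $K'=\{I'<\infty\}$. The nonempty closed subsets of a compact metric space form a compact space, so the whole sequence converges.
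\end{proof}

\section{The subadditive ergodic theorem and the lower bound}

\subsection{Convergence of the sets $K_n$.}
Assume (A1). Then the infinite cluster is almost surely unique. We use a standard consequence of the multiparameter ergodic theorem: if $\P(G)>0$, then almost surely, for every $M$,
\begin{equation}\label{dense}
\max_{x\in B_{Mn}}\ \min\{|x-x'|:\tau_{x'}\omega\in G\}=o(n).
\end{equation}
Let $x^*$ be the point of $\Ci$ nearest to $x$, with ties broken lexicographically, and put $D(x,y)=\d_{\rm ch}(x^*,y^*)$. Let $\mathsf r$ be the least $m\ge1$ such that $E_n$ holds for all $n\ge m$. It is integrable by (A1). Since $|0^*|\le\mathsf r$ and $|y^*|\le2|y|+\mathsf r$, we have $D(0,y)\le\rho(2|y|+\mathsf r)$. Apply \eqref{dense} to an event $\{\mathsf r\le r_0\}$ and use the triangle inequality. This gives, almost surely,
\begin{equation}\label{chem}
D(x,y)\le2\rho|x-y|+o(n)\qquad\text{uniformly in }x,y\in B_{Mn}.
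\end{equation}

\begin{prop}\label{conv}
There are constants $\kappa(f)$ such that almost surely, for every local $f$ and every $M$,
\begin{equation}\label{unif}
\max_{\lambda\in K_n(\tau_x\omega)}\int f\,\d\lambda\ \longrightarrow\ \kappa(f)\qquad\text{uniformly in }x\in\Ci\cap B_{Mn}.
\end{equation}
Moreover, $\P_0$-almost surely, $K_n(\omega)$ converges to the compact convex set
\begin{equation}\label{Kdef}
K=\Big\{\nu:\int f\,\d\nu\le\kappa(f)\text{ for all local }f\Big\}.
\end{equation}
\end{prop}

From now on $K$ denotes the set \eqref{Kdef}. We have to show that it is given by \eqref{Kformula}.

\begin{proof}
{\bf Step 1: Superadditivity.} By scaling and separability it suffices to prove \eqref{unif} for one $\cG_\ell$-measurable $f$ with $0\le f\le1$. For a finite open path $\gamma$ of length $|\gamma|$, let $f[\gamma]$ be the sum of $f$ over its $\ell$-views at times $k\le|\gamma|-\ell$. Put
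$$
\Phi(x,y,t)=\sup\big\{f[\gamma]-\big||\gamma|-t\big|:\ \gamma\text{ an open path from }x^*\text{ to }y^*\big\}.
$$
Then $-D(x,y)-t\le\Phi(x,y,t)\le t$. Concatenating paths gives
\begin{gather}
\Phi(x,w,t+s)\ge\Phi(x,y,t)+\Phi(y,w,s),\notag\\
|\Phi(x,y,t)-\Phi(x',y',t')|\le D(x,x')+D(y,y')+|t-t'|.\label{lip}
\end{gather}
By Kingman's theorem, $\Phi(0,ku,kt)/k$ converges almost surely for every $u\in\Z^d$ and $t\in\N$. By \eqref{lip} the limit $\varphi(u,t)$ is translation invariant, and hence constant. Define $\kappa(f)=\sup_{u,t}\varphi(u,t)/t$.

{\bf Step 2: Uniformity.} For $x\in\Ci$, let $M_n(x)$ be the maximum of $f[\gamma]$ over open paths of length $n$ from $x$. It differs by at most $\ell$ from $n$ times the left side of \eqref{unif}. Truncating or extending paths shows that $M_n(x)=\max_y\Phi(x,y,n)$, and the maximum is attained at some $y$ with $|y-x|\le n$.

Fix $t\in\N$, a finite set $\Lambda\supset B_t$, and $\eps>0$. For large $k_0$, the event
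$$
G=\big\{|\Phi(0,ku,kt)-k\varphi(u,t)|\le\eps k\ \text{ for all }k\ge k_0,\ u\in\Lambda\big\}
$$
has positive probability. Given $x\in\Ci\cap B_{Mn}$, use \eqref{dense} to pick $x'$ with $\tau_{x'}\omega\in G$ and $|x-x'|=o(n)$. Put $k=\lfloor n/t\rfloor$. Every $y$ with $|y-x|\le n$ lies within $n/t+o(n)$ of $x'+ku$ for some $u\in B_t$. So \eqref{chem} and \eqref{lip} give
$$
M_n(x)\le n\big(\kappa(f)+\eps+2\rho/t\big)+o(n).
$$
They also give $M_n(x)\ge\Phi(x,x'+ku,n)\ge n(\varphi(u,t)/t-\eps)-o(n)$ for every $u\in\Lambda$. As $t$, $\Lambda$ and $\eps$ are arbitrary, \eqref{unif} follows.

{\bf Step 3: Convexity.} By \eqref{unif}, all limit points of elements of $K_n(\omega)$ lie in $K$. For the converse, fix $\ell$ and restrict all measures to $\cG_\ell$. On $\cG_\ell$-measurable functions, $\kappa$ is the support function of a finite-dimensional compact convex set $K^\ell$, which contains the restrictions of the elements of $K$.

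Let $a\in K^\ell$ be a point exposed by a function $f$. By \eqref{unif}, the maximizers of $\int f\,\d\lambda$ over $K_n(\tau_x\omega)$ converge to $a$, uniformly in $x\in\Ci\cap B_{Mn}$. Now let $\sum_i t_ia_i$ be a finite convex combination of exposed points with all $t_i>0$. Follow such maximizing paths of lengths $\lfloor t_in\rfloor$ one after another. This shows that $\sum_it_ia_i$ is a limit of restrictions of elements of $K_n(\omega)$. These combinations are dense in $K^\ell$ by Straszewicz's theorem. Since $\ell$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Tame measures and closed loops.}

\begin{lemma}\label{tameinK}
Assume {\rm(A1)}. Every tame $\nu\in\cS$ belongs to $K$.
\end{lemma}

\begin{proof}
Let $f$ be $\cG_\ell$-measurable with $0\le f\le1$, and let $\eps>0$. Let $A_n$ be the event that $0$ is connected to the boundary of $B_{2n}$ and that some open path $\gamma$ of length $n$ from $0$ has $f[\gamma]\ge n(\kappa(f)+\eps)$. For $n\ge\ell$ we have $A_n\in\cF_{2n}$.

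On $E_{2n}$, every $x\in B_{2n}$ with $\tau_x\omega\in A_n$ lies in $\Ci$. Hence $\P(A_n^{[2n]})\to0$ by \eqref{unif}, and $\nu(A_n)\to0$ by tameness. Since $\nu$ is invariant and $\nu_\Omega$ is carried by $\Omega_0$,
$$
\int f\,\d\nu=\int\Big(\int f\,\d R_n\Big)\d\nu\le\kappa(f)+\eps+\frac\ell n+\nu(A_n).
$$
Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{lemma}\label{loops}
Assume {\rm(A1)} and {\rm(A3)}. Every $\nu\in\cS$ with $v(\nu)=0$ belongs to $K$.
\end{lemma}

\begin{proof}
Fix $\ell\ge1$ and $\eps\in(0,1)$. We build a finite pattern containing a closed path whose $\ell$-views are distributed approximately according to $\nu$. The parameters $L,r,s,m$ are chosen large, in this order. Constants $C$ depend only on $d$.

{\bf Step 1: Pieces.} Take $L$ independent samples $(\omega^j,z^j)$ from $\nu$. Then $R_m(\omega^j,z^j)$ has mean $\nu$, and $x^j_m/m$ has mean zero and is bounded. By Chebyshev's inequality we can choose $L$ so that, for every $m$, there are samples with
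\begin{equation}\label{samples}
\Big\|\frac1L\sum_{j=1}^LR_m(\omega^j,z^j)-\nu\Big\|_\ell\le\eps,\qquad\Big|\sum_{j=1}^Lx^j_m\Big|\le\eps Lm .
\end{equation}
Fix such samples, and call $(x_0^j,\dots,x_m^j)$ the $j$-th \emph{piece}. Since $\omega^j\in\Omega_0$, we can attach to each end of this piece a self-avoiding $\omega^j$-open path with $s$ vertices. We call these two paths its \emph{stubs}.

{\bf Step 2: A random loop.} Let $u_1,\dots,u_L$ be independent and uniform in $B_{\lfloor\eps m\rfloor}$. Translate the $j$-th piece, its stubs and $\omega^j$ by $u_j+\sum_{i<j}x^i_m$. Independently, choose a uniform vertex $y_j^-$ on its initial stub and a uniform vertex $y_j^+$ on its final stub.

A \emph{link} from $y$ to $y'$ is constructed as follows. Choose a point $w$ uniformly in the Euclidean ball of radius $\eps m$ about $y$. Then take a lattice path from $y$ to $y'$, of length at most $C(|y-y'|+\eps m)$, that stays within distance $C$ of the broken line through $y,w,y'$. Using independent choices, link $y_j^+$ to $y_{j+1}^-$ for all $j$ modulo $L$. Also link $y_1^-$ to $3Lme_1$.

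The pieces, the relevant parts of the stubs and the first $L$ links form a closed path $\Gamma$. By \eqref{samples}, its length is at most $(1+C\eps)Lm$ for large $m$.

Define a configuration $\sigma$ as follows. A coordinate is closed if, for some $j$, it lies in a window of the $j$-th piece and is closed in the translated $\omega^j$, and if it lies on no piece, stub or link. All other coordinates are open. Then $\Gamma$ is open in $\sigma$. All closed coordinates lie in $B_{2Lm}$, so the last link places $\Gamma$ in the infinite cluster of $\sigma$.

{\bf Step 3: Most views are preserved.} Consider a time $k\le m-\ell$ on the $j$-th piece, at position $x$. Its $\ell$-view in $\sigma$ is the same as in the sample, unless one of the following occurs.
\begin{itemize}
\item The window $x+B_\ell$ meets a window or a stub of another piece $i$. By the randomness of $u_i$, this has probability at most $L(4\ell+1)^d(m+1+2s)(\eps m)^{-d}$.
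\item Some $y_i^\pm$ lies within distance $r$ of $x$. This has probability at most $2L(2r+1)^d/s$.
\item All ends of links are at distance more than $r$ from $x$, but a link meets $x+B_\ell$. Then the point $w$ of this link lies in one of two cones of angle at most $C\ell/r$, whose apices are the ends of the link. It also lies within distance $CLm$ of both apices. So this has probability at most $CL(L/\eps)^d\ell/r$.
\end{itemize}
The far end $3Lme_1$ is at distance more than $r$ from $x$ for large $m$, so these cases are exhaustive. Since $d\ge2$, we can choose $r$, then $s$, then $m$ so that the three probabilities add up to at most $\eps$, and $\ell\le\eps m$. Hence there is a realization in which at least $(1-2\eps)Lm$ views are preserved. For it, the distribution of the $\ell$-views along $\Gamma$ is within $C\eps$ of $\nu$ in $\|\cdot\|_\ell$.

{\bf Step 4: Conclusion.} Choose $R$ so that $B_{R-1}$ contains the whole construction with its windows. The boundary of $B_R$ is then open in $\sigma$, and connected to $\Gamma$ inside $B_R$. By (A3), with positive probability $\omega$ agrees with $\sigma$ on $B_R$ and this boundary lies in $\Ci$. By ergodicity, almost every $\omega\in\Omega_0$ contains a translate of this pattern attached to $\Ci$. Consider the path that goes from $0$ to the copy of $\Gamma$ and then runs around it forever. Its empirical processes have a limit point in $K$ that is within $C\eps$ of $\nu$ in $\|\cdot\|_\ell$. As $K$ is closed, $\nu\in K$.
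\end{proof}

\section{A class of record measures and the upper bound}

Fix $\theta\in\mathbb R^d$ with $\sum_i|\theta_i|=1$. For a nearest neighbor path $x_0=0,x_1,\dots,x_N$ and $0\le k<N$, define the \emph{record weight}
$$
w_k=\min_{k<i\le N}\theta\cdot x_i-\min_{k\le i\le N}\theta\cdot x_i=\Big(\min_{k<i\le N}\theta\cdot(x_i-x_k)\Big)^+\in[0,1].
$$
The intervals $[\theta\cdot x_k,\theta\cdot x_k+w_k)$ are disjoint. Therefore, for every finite $F\subset\Z^d$,
\begin{equation}\label{weights}
\sum_{k<N}w_k=\theta\cdot x_N-\min_{i\le N}\theta\cdot x_i,\qquad\sum_{k<N,\ x_k\in F}w_k\le\operatorname{diam}(F)+1 .
\end{equation}
The second bound is what distinguishes progress from time. A path can spend as long as it likes in a small set, but it can gain only little record weight there.

\begin{lemma}\label{renorm}
Assume {\rm(A2)}. For every $\eps>0$ there is $\delta>0$ with the following property. If $n\ge1$, $A\in\cF_n$ and $\P(A^{[n]})\le\delta$, then almost surely, for all large $N$, all $\theta$ and all paths of length $N$ from $0$,
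$$
\sum_{k<N}w_k\,\mathbf 1_A(\tau_{x_k}\omega)\le\eps N .
$$
\end{lemma}

\begin{proof}
Fix an integer $m\ge\max\{2,\,2^{d+2}(2b+1)/\eps\}$. Put $L_0=n$ and $L_{j+1}=2^jmL_j$. A \emph{$j$-box} is a set $y+[0,L_j)^d$ with corner $y\in L_j\Z^d$. A $0$-box is \emph{bad} if it contains a site $x$ with $\tau_x\omega\in A$. A $(j+1)$-box is bad if it contains two bad $j$-boxes whose corners are at distance at least $2bL_j$.

The event that a given $j$-box is bad is a translate of a fixed event in $\cF_{2L_j}$. Let $p_j$ be its probability. Then $p_0\le\P(A^{[n]})$, and (A2) gives $p_{j+1}\le C_0(2^jm)^{2d}p_j^\alpha$. Hence
$$
\alpha^{-j}\log p_j\le\log p_0+\sum_{i\ge0}\alpha^{-i-1}\log\big(C_0(2^im)^{2d}\big).
$$
The series converges and does not involve $n$ or $A$. So we can choose $\delta$ such that $p_j\le\exp(-\alpha^j)$ for all $j$. By the Borel--Cantelli lemma, almost surely no bad $j$-box meets $B_{L_{j+1}}$ once $j$ is large.

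Let $L_j\le N<L_{j+1}$ for such a $j$. Suppose that $\tau_{x_k}\omega\in A$. Then the $0$-box of $x_k$ is bad and its $j$-box is not. So for some $i<j$ its $i$-box is bad while its $(i+1)$-box is not. Inside an $(i+1)$-box that is not bad, the union of the bad $i$-boxes has diameter less than $(2b+1)L_i$. In $L_{i+1}$ consecutive steps a path meets at most $2^d$ boxes of level $i+1$, so in total it meets at most $2^{d+1}N/L_{i+1}$ of them. By \eqref{weights}, the sum in the lemma is at most
$$
\sum_{i<j}\frac{2^{d+1}N}{L_{i+1}}\,(2b+1)L_i\le\frac{2^{d+2}(2b+1)}m\,N\le\eps N.\qedhere
$$
\end{proof}

Next we split off the tame part of a measure.

\begin{lemma}\label{lebesgue}
For every $\nu\in\cS$ there is a translation invariant Borel set $T\subset\Omega$ such that $\nu_\Omega|_T$ is tame and every tame measure $\lambda\ll\nu_\Omega$ is carried by $T$.
\end{lemma}

\begin{proof}
By \eqref{tame}, tameness is inherited by absolutely continuous finite measures and by countable sums of finite total mass. It is also preserved by unit translations, because $B_{n+2}$ is covered by $3^d$ translates of $B_n$.

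Let $\bar\nu$ be a convex combination, with strictly positive weights, of all translates of $\nu_\Omega$. It is equivalent to each of its translates. Hence the Borel sets $T$ for which $\bar\nu|_T$ is tame form a family that is closed under countable unions and translations. Choose a member of maximal $\bar\nu$-measure, and replace it by the union of its translates. If $\lambda\ll\bar\nu$ is tame, then $\{\d\lambda/\d\bar\nu>0\}$ belongs to the family. It is therefore contained in $T$ up to a null set.
\end{proof}

\begin{prop}\label{decomp}
Assume {\rm(A1)} and {\rm(A2)}. Every $\nu\in K$ can be written as $t\nu'+(1-t)\nu''$ with $0\le t\le1$, $\nu',\nu''\in\cS$, $v(\nu')=0$ and $\nu''$ tame.
\end{prop}

\begin{proof}
Fix $\omega\in\Omega_0$ for which Proposition \ref{conv} holds, and for which Lemma \ref{renorm} holds for all rational $\eps$ and all admissible $n$ and $A$. Choose paths $z^N$ with $R_N(\omega,z^N)\to\nu$. Let $T$ be as in Lemma \ref{lebesgue}. We also regard $T$ as an $S$-invariant subset of $\Om$.

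{\bf Step 1: The record measure.} Fix $\theta$. Let $\lambda$ be a limit point of the measures
$$
\frac1N\sum_{k<N}w_k\,\delta_{S^k(\omega,z^N)} .
$$
By \eqref{weights}, its total mass is at least $\theta\cdot v(\nu)$. Events in $\cF_n$ are both open and closed, so Lemma \ref{renorm} shows that $\lambda$ is tame.

Let $W_L=(\min_{1\le i\le L}\theta\cdot x_i)^+$. This is a local function, and $w_k\le W_L\circ S^k$ for $k\le N-L$. Thus $\lambda\le W_L\nu$ for every $L$, and so $\lambda\le W\nu$ with $W=\inf_LW_L$. By Lemma \ref{lebesgue}, $\lambda$ is carried by $T$. Hence $\theta\cdot v(\nu)\le\int_TW\,\d\nu$.

{\bf Step 2: Progress is carried by the tame part.} Along any infinite path we have $W\circ S^k\le w_k$ for $k<N$. By \eqref{weights}, $\nu$-almost surely,
$$
\sum_{k<N}W\circ S^k\le\theta\cdot x_N-\min_{i\le N}\theta\cdot x_i=N(\theta\cdot V)^++o(N).
$$
Divide by $N$ and integrate over the invariant set $T$. Together with Step 1 and homogeneity, this gives
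\begin{equation}\label{zonoid}
\theta\cdot v(\nu)\le\int_T(\theta\cdot V)^+\,\d\nu\qquad\text{for all }\theta\in\mathbb R^d .
\end{equation}

{\bf Step 3: Duality.} Consider the vectors $\int gV\,\d\nu$, where $g$ ranges over the $S$-invariant functions with $0\le g\le\mathbf 1_T$. They form a convex set, which is compact by weak-$*$ compactness in $L^\infty(\nu)$. Its support function is the right side of \eqref{zonoid}. Therefore $v(\nu)=\int gV\,\d\nu=\int g\,z_1\,\d\nu$ for some such $g$.

The measure $g\nu$ is invariant and tame. The measure $(1-g)\nu$ is invariant and integrates $z_1$ to zero. Normalizing them gives $\nu''$ and $\nu'$. If one of them vanishes, we use in its place the law of the simple random walk in the environment $\deg\cdot\,\P_0/\int\deg\,\d\P_0$. This law is invariant, tame and of mean velocity zero.
\end{proof}

\section{Large deviation bounds}

\begin{proof}[Proof of Theorem \ref{thmB}]
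The convex set \eqref{Kdef} equals \eqref{Kformula} by Lemmas \ref{tameinK} and \ref{loops} and Proposition \ref{decomp}. Now combine Proposition \ref{conv} with Theorem \ref{thmA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By the contraction principle, the LDP holds with $I(\mu)$ equal to the minimum of $H(\nu)$ over those $\nu\in K$ under which $(\omega,z_1)$ has law $\mu$.

The function $H$ is affine. Indeed, $a_m$ is concave, and its value at a mixture of two measures exceeds the mixture of its values by at most $\log2$.

If $\nu\in\cS$ projects to $\mu$, then $\mu$ is stationary and $H(\nu)\ge\int\log\deg\,\d\nu-a_1(\nu)=\fH(\mu)$. Conversely, for stationary $\mu$, the Markov chain with initial law $(\mu)_1$ and kernel $\tilde\pi$ defines an element $\nu\in\cS$ that projects to $\mu$. It satisfies $a_m=ma_1$, so that $H(\nu)=\fH(\mu)$.

Mean velocity and tameness depend only on the projection. Applying these facts to $\nu'$ and $\nu''$ in \eqref{Kformula} gives \eqref{Iformula}.
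\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
Relative entropy is jointly convex, so $\fH$ is convex and $I\ge\fH$ on stationary measures. Part (a) follows by taking the trivial representation in \eqref{Iformula}. An extreme point has no other representation.

For (b), note that $\fH(\mu)=0$ exactly when $\tilde\pi(\omega,\cdot)=\pi_\omega(0,\cdot)$ almost surely. In that case $n\,\xi(\mu)=\int E^{\pi,\omega}_0[X_n]\,\d(\mu)_1$ for all $n$. The Carne--Varopoulos bound \cite{C85} gives $\Pw(X_n=x)\le2\sqrt{2d}\,\e^{-|x|^2/2n}$ for all $\omega\in\Omega_0$. Hence $\xi(\mu)=0$, and (a) applies.

For (c), contraction gives $J(x)=\min\{I(\mu):\xi(\mu)=x\}$. Take an optimal $\mu$ and an optimal representation in \eqref{Iformula}. Replace $\mu'$ by the stationary measure $\mu_0$ proportional to $\mathbf 1\{e\text{ open}\}\,\d\P_0$. This measure is tame and has $\fH(\mu_0)=0$ and $\xi(\mu_0)=0$. So $t\mu_0+(1-t)\mu''$ is tame, has velocity $x$, and has entropy at most $J(x)$. The opposite inequality follows from (a).
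\end{proof}

It remains to check the assumptions in the examples. Let $\psi$ be the Gaussian free field on $\Z^d$, $d\ge3$. Let $h_*$ be the critical level for the percolation of $\{x:\psi_x\ge h\}$.

\begin{lemma}\label{examples}
Assumptions {\rm(A1)--(A3)} hold for Bernoulli bond percolation with $d\ge2$ and $p_c(d)<p<1$. They also hold for $\{\psi\ge h\}$ with $d\ge3$ and $h<h_*$.
\end{lemma}

\begin{proof}
Ergodicity and (A3) are clear in both cases. Moreover, $\P(E_n^c)\le C\exp\{-c(\log n)^{1+\Delta}\}$ for some $\rho,C,c,\Delta>0$, which gives (A1). For Bernoulli percolation this follows from \cite[Theorem 1.1]{AP96} and the standard exponential estimates of \cite[Chapters 7 and 8]{G99}. For level sets it is given by Theorem 1.3 and condition S1 of \cite{DRS14} for $h<\bar h$, and $\bar h=h_*$ by \cite[Theorem 1.1]{DGRS23}.

For Bernoulli percolation, (A2) holds with $\alpha=2$ by independence. For the free field, let $G$ be the Green operator and $\mathcal E$ the Dirichlet form, so that $\operatorname{Var}\langle a,\psi\rangle=\langle a,Ga\rangle=\mathcal E(Ga)$. Let $a$ be supported in $B_n$, let $a'$ be finitely supported outside $B_{2n}$, and put $u=Ga$. Let $\chi\in[0,1]$ equal $1$ on $B_n$, vanish outside $B_{2n}$, and have increments at most $1/n$. H\"older's inequality and the Sobolev inequality on $\Z^d$ give
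$$
\mathcal E(\chi u)\le2\mathcal E(u)+Cn^{-2}\sum_{x\in B_{2n+1}}u(x)^2\le2\mathcal E(u)+C'\|u\|_{2d/(d-2)}^2\le C_1\mathcal E(u),
$$
with $C_1=C_1(d)>1$. Hence
$$
\mathcal E(u)=\langle a+a',\chi u\rangle\le\mathcal E\big(G(a+a')\big)^{1/2}\big(C_1\mathcal E(u)\big)^{1/2}.
$$
That is, $\operatorname{Var}\langle a,\psi\rangle\le C_1\operatorname{Var}\langle a+a',\psi\rangle$. Optimizing over multiples of $a'$ shows that the correlation of $\langle a,\psi\rangle$ and $\langle a',\psi\rangle$ is at most $\varrho=(1-1/C_1)^{1/2}<1$.

We use Nelson's hypercontractivity theorem in the following form \cite[Theorems 4.9 and 5.1]{J97}. If all correlations between two subspaces of a Gaussian Hilbert space are at most $\varrho$, and $F_1,F_2$ are measurable with respect to these subspaces, then $\mathbb E|F_1F_2|\le\|F_1\|_{1+\varrho}\|F_2\|_{1+\varrho}$. This gives (A2) with $b=4$, $C_0=1$ and $\alpha=2/(1+\varrho)$.
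\end{proof}

\section{Growth of densities: proof of Theorem \ref{thmE}}

\begin{proof}[Proof of part (a)]
Let $A=\{\phi_n>Mn^{d-1}\}$, so that $\P(A)\le n^{1-d}/M$. Let $A'\in\cF_{2n}$ be the event that $\tau_x\omega\in A$ for at least $\eta n$ sites $x\in B_n$. On $(A')^{[2n]}$ there are at least $\eta n$ such sites in $B_{3n}$. So Markov's inequality gives $\P((A')^{[2n]})\le7^d/(M\eta)$.

Let $Q_L\subset\Om$ be the event that the path visits its starting point at most $L$ times. Each site is occupied at no more than $L$ of the times $k$ with $S^k(\omega,z)\in Q_L$. Hence $\sum_{k<n}\mathbf 1_{A\cap Q_L}\circ S^k\le L\eta n$ outside $A'$. By invariance,
$$
\nu(A)\le\nu(Q_L^c)+L\eta+\nu(A').
$$
The first term is small for large $L$, because $\nu$ is ballistic. The second is then small for small $\eta$. By tameness, the third is then small for large $M$, uniformly in $n$.
\end{proof}

For part (b) let $\P$ be Bernoulli bond percolation. We reroute paths through a sparse network that can be recognized locally.

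\begin{lemma}\label{reroute}
Let $\nu=t\nu'+(1-t)\nu''$ be as in \eqref{Kformula}. Let $\ell\ge1$ and $\eps,\delta\in(0,1)$. For all large $m$ there are $A\in\cF_{7m}$ and $\tilde\nu\in K$ with
$$
\P(A)\le m^{1-d+3\delta},\qquad\|\tilde\nu-\nu\|_\ell\le C_2\eps,\qquad\tilde\nu(A)\ge1-t-C_2\eps ,
$$
where $C_2$ is an absolute constant.
\end{lemma}

\begin{proof}
{\bf Step 1: Markers.} Let $r$ be the least integer with $q:=p^r\le m^{\delta-d}$. Thus $r=O(\log m)$ and $q\ge pm^{\delta-d}$. Call $y$ a \emph{marker} if the $r$ consecutive bonds from $y$ in direction $e_1$ are open. Let $Q\in\cF_{2m}$ be the event that some marker is within chemical distance $\eps m$ of $0$. We claim that $\nu''(Q)\to1$ as $m\to\infty$.

Put $s=\lceil\log^2m\rceil$. By the Harris inequality, a given site is a marker connected to distance $s$ with probability at least $q\,\P(\Omega_0)$. These events are independent for sites of $3s\Z^d$. So for fixed $\eta>0$, a box of side $\eta m$ contains such a site except with probability $\exp(-cm^\delta/s^d)$.

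The probability that $0$ is connected to distance $s$ but not to infinity is at most $C\e^{-cs}$ \cite[Theorems 8.18 and 8.21]{G99}. Hence, with probability tending to one, every site of $B_{2m}$ is within distance $\eta m$ of a marker in $\Ci$.

Take $\eta=\eps/(3\rho)$. Let $Q'\in\cF_{2m}$ be the event that $0$ is connected to the boundary of $B_{2m}$ but $Q$ fails. By \eqref{chem} and (A1), $\P((Q')^{[2m]})\to0$. The claim follows from tameness, since $\nu''_\Omega$ is carried by $\Omega_0$.

{\bf Step 2: The network.} Partition the probability measures on $\cG_\ell$ into finitely many cells of diameter at most $\eps$. Fix two markers $y,y'$ and a cell. Consider the open paths from $y$ to $y'$ with length in $[m,(1+2\eps)m]$ whose $\ell$-views have empirical distribution in that cell. If there are any, call the first one, in the lexicographic order of steps, \emph{canonical}.

Let $A$ be the event that $0$ lies on a canonical path. For large $m$ we have $A\in\cF_{7m}$. By translation invariance, $\P(A)$ is at most the expected number of sites on canonical paths that start at $0$. Two sites are markers independently unless their sets of $r$ bonds overlap. So for large $m$,
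$$
\P(A)\le C(d,\ell,\eps)\,m\,\big(2rq+(6m+1)^dq^2\big)\le m^{1-d+3\delta}.
$$

{\bf Step 3: Rerouting.} Take a typical $\omega$ and paths $z^N$ with $R_N(\omega,z^N)\to\nu$. For large $m$, Step 1 gives $\nu(Q\cap S^{-m}Q)\ge1-t-\eps$. So for large $N$ we can cut the path into consecutive blocks of length $m$, with a suitable offset, such that $Q$ holds at both ends of a fraction at least $1-t-2\eps$ of the blocks.

Let such a block run from $x$ to $x'$. Let $y,y'$ be markers within chemical distance $\eps m$ of $x,x'$. The path $y\to x\to x'\to y'$ through the block has length in $[m,(1+2\eps)m]$. So there is a canonical path from $y$ to $y'$ in the same cell. Replace the block by the geodesic from $x$ to $y$, this canonical path, and the geodesic from $y'$ to $x'$.

The new block has length in $[m,(1+4\eps)m]$, and $A$ holds at no fewer than $m$ of its times. Its distribution of $\ell$-views differs from that of the old block by $O(\eps+\ell/m)$. Let $\tilde\nu$ be a limit point of the empirical processes of the modified paths. It lies in $K$ by Proposition \ref{conv}, and it has the required properties.
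\end{proof}

\begin{proof}[Proof of part (b)]
Let $v^*=\max_{\nu\in K}e_1\cdot v(\nu)\le1$. The geodesics from $0$ to $(ne_1)^*$ and \eqref{chem} show that $v^*>0$.

Suppose that $\nu=t\nu'+(1-t)\nu''$ is as in \eqref{Kformula} and $e_1\cdot v(\nu)\ge0.9\,v^*$. The normalized restriction of $\nu''$ to $\{V\ne0\}$ is invariant and tame, so it lies in $K$. It follows that
\begin{equation}\label{mass}
(1-t)\,\nu''(V\ne0)\ge0.9 .
\end{equation}

Let $\nu_0\in K$ attain $v^*$, and choose $\eps_j>0$ with $C_2\sum_j\eps_j\le0.1\,v^*$. Obtain $\nu_j$ and $A_j\in\cF_{7m_j}$ from $\nu_{j-1}$ by Lemma \ref{reroute}. We use the parameters $\eps_j$, $\delta_j=1/(j+1)$, $\ell_j=\max\{j,7m_1,\dots,7m_{j-1}\}$ and some large $m_j\ge j$.

The $\nu_j$ converge to some $\nu_\infty\in K$. All these measures satisfy $e_1\cdot v\ge0.9\,v^*$, so \eqref{mass} applies to each of them. In particular, $\nu_\infty(A_j)\ge0.9-C_2\sum_{i\ge j}\eps_i\ge0.8$ for all $j$.

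By \eqref{mass}, $\nu_\infty$ has a tame ballistic invariant part of mass at least $0.9$. Its normalization $\nu$ satisfies $\nu(A_j)\ge0.7$ for all $j$. Suppose that $\phi_n/n^a$ were tight under $\nu$ for some $a<d-1$. Then for some $M$ and all $j$,
$$
\nu(A_j)\le0.1+M(7m_j)^a\,\P(A_j)\le0.1+M(7m_j)^a\,m_j^{1-d+3\delta_j}.
$$
The right side tends to $0.1$, a contradiction.
\end{proof}

\end{document}
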